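\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
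\newcommand{\ps}[1]{\langle #1\rangle}

\title[Seiberg bounds for boundary Toda CFT]{A short proof of the Seiberg bounds for boundary Toda Conformal Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cercl\'e and Huguenin constructed Toda Conformal Field Theories on compact surfaces, with Neumann or Cardy boundary conditions, and characterized the existence of their correlation functions by the Seiberg bounds. We give a short proof of this criterion that imports no moment estimate for Gaussian Multiplicative Chaos. One application of Jensen's inequality controls the boundary and all the insertions, on both sides of the threshold, and Ehrhard's inequality controls the zero-mode. The proof also shows that the bounds need two corrections when the outer automorphism is non-trivial, and it gives their exact form.
\end{abstract}

\maketitle

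\section{Introduction}

\subsection{Correlation functions of Toda theories}

\subsubsection{From Liouville to Toda theory}
David-Kupiainen-Rhodes-Vargas~\cite{DKRV} turned Polyakov's path integral for Liouville theory~\cite{Pol} into a probabilistic object, built from a Gaussian Free Field (GFF hereafter) and its Gaussian Multiplicative Chaos (GMC). They proved that the correlation functions on the sphere are finite and non-zero exactly under the conditions predicted by Seiberg~\cite{Sei}. One condition is global and makes the integral over the zero-mode converge. The others are local and make the singularity at each insertion integrable against the GMC measure.

This criterion was extended to the disk by Huang-Rhodes-Vargas~\cite{HRV}, to higher genus by Guillarmou-Rhodes-Vargas~\cite{GRV} and to bordered surfaces by Wu~\cite{Wu}. In Toda theories the field is vector-valued and the potential is dictated by a simple Lie algebra. They were constructed on the sphere by Cercl\'e-Rhodes-Vargas~\cite{CRV}, and on hyperbolic surfaces with or without boundary by Cercl\'e-Huguenin~\cite{CH}. This document concerns the existence theorem of the latter work, whose setting we now recall.

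\subsubsection{The boundary model}
Let $(\Sigma,g)$ be a compact connected Riemann surface with a smooth conformal metric. Its boundary $\partial\Sigma\subset\Sigma$ may be empty. We write $v_g$, $\lambda_g$ for area and boundary length, and $R_g$, $k_g$ for the scalar and geodesic curvatures.

Let $e_1,\dots,e_r$ be the simple roots of a complex simple Lie algebra, with $\max_i|e_i|^2=2$. They form a basis of a Euclidean space $\fa$, with dual basis $(\omega_i^\vee)$. Fix $\gamma\in(0,\sqrt2)$ and define $Q\in\fa$ by $\ps{Q,e_i}=\frac2\gamma+\frac\gamma2|e_i|^2$. An automorphism $\tau$ of the Dynkin diagram acts isometrically on $\fa$. We denote by $\fa_N$ its fixed subspace, by $\fa_D$ the orthogonal complement, and by $p_N$, $p_D$ the projections on them. If $\cO_1,\dots,\cO_{d_N}$ are the orbits of $\tau$ in $\{1,\dots,r\}$, the vectors $f_j=p_Ne_i$, $i\in\cO_j$, form a basis of $\fa_N$.

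The field $\X$ is the centered Gaussian element of $H^{-1}=H^{-1}(\Sigma\to\fa,g)$ with covariance
\[
\E\big[\ps{u,\X(x)}\ps{v,\X(y)}\big]=\ps{u,p_Nv}G^N(x,y)+\ps{u,p_Dv}G^D(x,y).
\]
Here $G^N$ and $G^D$ are the Neumann (zero mean) and Dirichlet Green's functions of $-\frac1{2\pi}\Delta_g$. We write $\X_\eps(x)$ for the average of $\X$ over the geodesic circle in $\Sigma$ of center $x$ and radius $\eps$. If $\partial\Sigma=\emptyset$, then $\tau=\Id$ and all boundary terms are omitted.

Take distinct insertions $z_1,\dots,z_N\in\Sigma\setminus\partial\Sigma$ and $s_1,\dots,s_M\in\partial\Sigma$, with weights $\alpha_k\in\fa$ and $\beta_l\in\fa_N$ as in~\cite[Section 4.3]{CH}. We collect them, together with the curvature, in the $\fa$-valued measure
\[
\bmm=\sum_k\alpha_k\delta_{z_k}+\frac12\sum_l\beta_l\delta_{s_l}-Q\Big(\frac{R_g}{4\pi}v_g+\frac{k_g}{2\pi}\lambda_g\Big).
\]
By Gauss-Bonnet its total mass is $\bs=\sum_k\alpha_k+\frac12\sum_l\beta_l-Q\chi(\Sigma)$. Let $\mu_{B,i}>0$ be constants, and let $\mu_j\ge0$ be functions that are constant on each component of $\partial\Sigma\setminus\{s_1,\dots,s_M\}$. The regularized potential is
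\[
V_\eps(\Phi)=\sum_{i=1}^r\mu_{B,i}\int_\Sigma\eps^{\frac{\gamma^2|e_i|^2}2}e^{\ps{\gamma e_i,\Phi}}\dd v_g+\sum_{j=1}^{d_N}\int_{\partial\Sigma}\mu_j\,\eps^{\frac{\gamma^2|f_j|^2}4}e^{\ps{\frac\gamma2f_j,\Phi}}\dd\lambda_g .
\]
For $F$ bounded and continuous on $H^{-1}$, the regularized correlation function is
\begin{equation}\label{eq:def}
\cC_\eps(F)=\eps^{\omega}\int_{\fa_N}\E\Big[F(\X_\eps+\bc)\exp\Big(\int_\Sigma\ps{\X_\eps+\bc,\dd\bmm}-V_\eps(\X_\eps+\bc)\Big)\Big]\dd\bc,
\end{equation}
where $\omega=\frac12\sum_k|\alpha_k|^2+\frac14\sum_l|\beta_l|^2$. Up to the partition function of the GFF, a positive constant, $\lim_{\eps\to0}\cC_\eps(F)$ is the quantity $\ps{F(\Phi)\prod_kV_{\alpha_k}(z_k)\prod_lV_{\beta_l}(s_l)}_{g,\tau}$ of~\cite{CH}.

\subsection{Statement of the main result and comments}

\subsubsection{The Seiberg bounds}
Consider the conditions
\begin{align}
&\sigma_j:=\sum_{i\in\cO_j}\ps{\bs,\omega_i^\vee}>0\quad\text{for all }j;\tag{S1}\label{S1}\\
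&\ps{\alpha_k-Q,e_i}<0\quad\text{and}\quad\ps{\beta_l-Q,e_i}<0\quad\text{for all }i,k,l;\tag{S2}\label{S2}\\
&\ps{\beta_l,f_j}<\tfrac2\gamma+\tfrac\gamma2|f_j|^2\quad\text{whenever $\mu_j>0$ on an arc adjacent to $s_l$}.\tag{S3}\label{S3}
\end{align}

\begin{thm}\label{thm:main}
The correlation functions exist and are non-trivial if and only if \eqref{S1}, \eqref{S2} and \eqref{S3} hold. More precisely:
\begin{enumerate}
\item If \eqref{S1} fails, then $\cC_\eps(1)=+\infty$ for all small $\eps$.
\item If \eqref{S1} holds, then $\cC_\eps(F)$ has a finite limit $\cC(F)$ for every bounded continuous $F$.
\item Assume \eqref{S1}. If \eqref{S2} or \eqref{S3} fails, then $\cC(F)=0$ for all $F$. If both hold, then $\cC(F)>0$ for every $F\ge0$ that is not identically zero.
\end{enumerate}
\end{thm}

The metric is arbitrary, and the assumption $\chi(\Sigma)<0$ of~\cite{CH} is not needed.

\subsubsection{Comparison with the original statement}
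The bounds printed in~\cite[Theorem 1.1]{CH} are \eqref{S2} and $\ps{\bs,\omega_i^\vee}>0$ for all $i$. When $f_j$ is itself a simple root, \eqref{S3} follows from \eqref{S2}. So for $\tau=\Id$, and in particular on closed surfaces, Theorem~\ref{thm:main} gives exactly the printed criterion. For $\tau\ne\Id$, the conformally covariant models of~\cite{CH} have $\mu_j=0$ unless $f_j$ is a simple root. For these models the printed bounds are sufficient, and they are necessary when $\bs\in\fa_N$.

In general neither of our two changes can be avoided. Take $\mathfrak{sl}_3$ with $\tau\neq\Id$ and $\chi(\Sigma)<0$. Then $f_1=\frac12(e_1+e_2)$, $|f_1|^2=\frac12$ and $Q=q_0(e_1+e_2)$ with $q_0=\gamma+\frac2\gamma$.
\begin{itemize}
\item Let $M=0$ and $\alpha_k=\frac12(e_1-e_2)$ for all $k$. Then \eqref{S1}--\eqref{S3} hold, so $0<\cC(1)<\infty$. Yet $\ps{\bs,\omega_2^\vee}=q_0|\chi(\Sigma)|-\frac N2$ is negative for large $N$.
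\item Let $N=0$, $M=1$, $\mu_1>0$ and $\beta_1=b(e_1+e_2)$ with $\frac2\gamma+\frac\gamma4\le b<q_0$. The printed bounds hold but \eqref{S3} fails, so $\cC(1)=0$.
\end{itemize}

\subsubsection{The method and earlier work}
We keep the first step of~\cite{DKRV}: a Girsanov transform reduces the theorem to properties of GMC integrals with singular weights. The simplification is in the proof of these properties.

In~\cite{CH} one passes to a uniform metric by the Weyl anomaly, compares the Cardy field with the Neumann one by Kahane's convexity inequality, and quotes \cite[Lemma A.1]{DKRV} and \cite[Lemmas 6.3 and 6.9]{HRV}. Bulk insertions, the boundary and boundary insertions each require their own analysis, based on comparison with scale invariant fields. The necessity of the local bounds is taken from~\cite{HRV}, where it uses tightness of auxiliary continuous processes and the law of the iterated logarithm; see also~\cite{DE} for the saturated bound in type $A_n$. Finally, negative moments of GMC are classically obtained from scaling arguments, see~\cite{DS,Aru}.

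Here all the local analysis follows from Lemma~\ref{lem:cell}, which divides the mass of a small set by the exponential of a circle average and applies Jensen's inequality. It needs the covariance only up to a bounded error, and the boundary conditions enter only through the bound $|\ps{u,(p_N-p_D)u}|\le|u|^2$. We use no comparison of fields, scale invariance, Markov property, Brownian motion or Weyl anomaly. From GMC theory we borrow only the existence of the subcritical measures away from the singularities, which is needed to define the model. The sharp thresholds for positive moments found in~\cite{DKRV,HRV,Hua} play no role, and we do not recover them.

Several ingredients have known origins. Comparing the mass of a ball with a circle average is a standard idea~\cite{DS,Aru}, and tilting with rough covariance estimates is the method of Berestycki~\cite{Ber}. Combining fractional moments with a change of measure is familiar from disordered systems~\cite{DGLT}. A Whitney decomposition and the exponent $\theta$ below appear for the Neumann field in the work of Huang~\cite{Hua}, where they come from exact scaling. Size-biasing goes back to Kahane-Peyri\`ere~\cite{KP}. Lower tails were deduced from Ehrhard's inequality by Paouris-Valettas~\cite{PV} (see also~\cite{Chen}), and Liu-Xie~\cite{LX} applied this convexity to GMC. Lemma~\ref{lem:neg} is a soft form of that idea.

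\section{Background and notations}

This section gathers the classical facts that we use. The constants $c,C>0$, and those implicit in $O(1)$ and $\asymp$, may depend on the data of the model and on fixed exponents. They never depend on scales, or on the points and sets being varied.

\subsection{Green's functions and circle averages}
Let $\hat\Sigma$ be the double of $\Sigma$, with reflection $x\mapsto\bar x$ (take $\hat\Sigma=\Sigma$ if $\Sigma$ is closed). Give it a smooth reflection-invariant conformal metric of diameter at most $\frac12$. From now on the distance $d$ and the balls $B(x,t)$ refer to this metric. The Green's function of $\hat\Sigma$ is $\log\frac1d$ plus a continuous function, so by the method of images
\begin{equation}\label{eq:green}
G^{N/D}(x,y)=\log\frac1{d(x,y)}\pm\log\frac1{d(x,\bar y)}+\text{a continuous function on }\Sigma^2.
\end{equation}
This also holds in the metric $g$, because a conformal change preserves $G^D$ and adds a continuous function to $G^N$. For $x,y\in\Sigma$, the distance $d(x,\bar y)$ is at least $d(x,y)$ and at least $d(x,\partial\Sigma)$.

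At a small scale $\eps\le\eps_0$, a geodesic circle in $\Sigma$ is close to a Euclidean arc of angle at least $\pi$. Its uniform probability measure $\vartheta_{x,\eps}$ is carried by $B(x,C\eps)$ and gives mass at most $Ct/\eps$ to any ball of radius $t$. Therefore $\int\log^+\frac\eps{d(\cdot,y)}\,\dd\vartheta_{x,\eps}=\int_0^\eps\vartheta_{x,\eps}(B(y,t))\frac{\dd t}t\le C$, and so
\[
\int\log\frac1{d(\cdot,y)}\,\dd\vartheta_{x,\eps}=\ell_\eps(x,y)+O(1),\qquad\text{where}\quad\ell_t(x,y):=\log\frac1{d(x,y)+t}.
\]
We will constantly use that \emph{moving an argument of $\ell_t$ by $O(t)$ changes its value by $O(1)$}. Averaging~\eqref{eq:green} over two circles, the larger one first, we get for $\eps\le t$
\begin{equation}\label{eq:cov}
\E\big[\ps{u,\X_\eps(x)}\ps{v,\X_t(y)}\big]=\ps{u,v}\ell_t(x,y)+\ps{u,Jv}\ell_t(x,\bar y)+O(1).
\end{equation}
Here $J=p_N-p_D$, and $J=0$ if $\Sigma$ is closed. We set $\X_t=\X_{\eps_0}$ for $t>\eps_0$, so that \eqref{eq:cov} holds for all $0<\eps\le t\le1$.

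\subsection{Gaussian tools}
We need three general facts, for which we refer to~\cite{Bog}.
\begin{itemize}
\item \emph{Girsanov's theorem.} If $(T,(Y_x)_x)$ is a centered Gaussian family, weighting $\P$ by $e^T/\E[e^T]$ shifts $(Y_x)_x$ by $(\E[TY_x])_x$.
\item \emph{Eigenfunction expansion.} We have $\X=\sum_k\xi_k\psi_k$ with i.i.d.\ standard Gaussians $\xi_k$. Each $\psi_k$ is a Neumann or Dirichlet eigenfunction times a vector of $\fa_N$ or $\fa_D$ respectively, hence is continuous on $\Sigma$. The support of the law of $\X$ is the closed span of the $\psi_k$.
\item \emph{Ehrhard's inequality} (\cite{Ehr}, \cite[Section 4.2]{Bog}). Let $W$ be a Gaussian element of a separable Banach space, $f$ a continuous convex function and $\cN$ the standard normal distribution function. Then $h\mapsto\cN^{-1}(\P(f(W)\le h))$ is concave on the set where it is not $-\infty$.
\end{itemize}

\section{Gaussian Multiplicative Chaos with insertions}

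We now study a single term of the potential, in a notation that covers the bulk and the boundary at once.

\subsection{The measures considered}
Insertions of weight zero affect neither \eqref{eq:def} nor the bounds. We may thus assume that $N\ge1$ and that each boundary component carries at least two insertions. A \emph{term} is a pair $(u,D)$ of one of the following two kinds, with the parameters shown.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|c|}
\hline
u&D&\nu&n&a&a'\\ \hline
\gamma e_i&\Sigma&v_g&2&|u|^2&\ps{u,Ju}\\
\frac\gamma2f_j&\text{closed arc between consecutive $s_l$, with $\mu_j>0$}&\lambda_g&1&2|u|^2&0\\ \hline
\end{array}
\]
Fix a term and put
\[
W_t=\ps{u,\X_t},\qquad\cM_\eps(\dd x)=\eps^{a/2}e^{W_\eps(x)}\nu(\dd x),\qquad\kappa=n+\frac a2 .
\]
By \eqref{eq:cov} and $\gamma^2<2$, for $x,y\in D$ and $\eps\le t\le1$,
\begin{equation}\label{eq:covW}
\E[W_\eps(x)W_t(y)]=a\,\ell_t(x,y)+a'\ell_t(x,\bar y)+O(1),\qquad|a'|\le a<2n.
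\end{equation}

Let $\cP$ be the set of insertions lying in $D$. The \emph{singular set} is $\cS=\cP\cup\partial\Sigma$ if $n=2$, and $\cS=\cP$ if $n=1$. On $D\setminus\cS$ the covariance of $\ps{u,\X}$ is $a\log\frac1d$ plus a continuous function, with $a<2n$. The existence theorem for subcritical GMC (\cite{Kah,Sha,Ber}; see \cite[Section 3.2]{GRV} and \cite[Section 4]{Wu} for geodesic circles) therefore provides a random Radon measure $\cM$ on $D\setminus\cS$ such that
\begin{equation}\label{eq:GMC}
\cM_\eps(\phi)\to\cM(\phi)\ \text{in probability},\qquad\P(\cM(\phi)>0)>0,
\end{equation}
for every non-zero $\phi\ge0$ in $C_c(D\setminus\cS)$. This is all that we assume about GMC.

\subsection{The mass of a cell}

\begin{defi}
For $\eps\le t\le1$, a \emph{cell of size $t$} is a Borel set $A\subset D$ of diameter at most $t$ on which $d(\cdot,\cS)+\eps\ge t/2$.
\end{defi}

Given such a cell and a point $y\in A$, we set
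\[
U(x)=W_\eps(x)-W_t(y),\qquad\Xi=t^{-\kappa}e^{-W_t(y)}\cM_\eps(A)=t^{-n}\int_A(\eps/t)^{a/2}e^{U}\dd\nu .
\]
For $x,x'\in A$, $z\in D$ and $R\in[t,1]$, Equation~\eqref{eq:covW} gives
\begin{equation}\label{eq:U}
\E[U(x)W_R(z)]=O(1),\qquad\E[U(x)U(x')]=a\log\frac t{d(x,x')+\eps}+O(1).
\end{equation}
The first estimate holds because $d(x,y)\le R$. It reduces the second to computing $\E[U(x)W_\eps(x')]$. There the reflected terms cancel up to $O(1)$: if $a'\ne0$ then $d(x,\bar x')+\eps\ge t/2$, so $\ell_\eps(x,\bar x')=\ell_t(y,\bar x')+O(1)$.

\begin{lemma}\label{lem:cell}
Let $A$ be a cell of size $t$, let $y\in A$, and let $z\in D$ and $R\in[t,1]$ satisfy $d(y,z)\le R$. For $p\in(0,1]$,
\[
\E\Big[\big(e^{-W_R(z)}\cM_\eps(A)\big)^p\Big]\le C\,t^{p\kappa}(R/t)^{ap^2}.
\]
\end{lemma}

\begin{proof}
Let $Y=W_t(y)-W_R(z)$, so that the left-hand side is $t^{p\kappa}\E[e^{pY}\Xi^p]$. By \eqref{eq:covW} we have $\E[YW_R(z)]=O(1)$. Since $0\le\ell_t-\ell_R\le\log\frac Rt$, it follows that
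\[
\E[Y^2]=a(\ell_t-\ell_R)(y,y)+a'(\ell_t-\ell_R)(y,\bar y)+O(1)\le2a\log\tfrac Rt+O(1).
\]
Let $\tilde\E$ be the expectation weighted by $e^{pY}/\E[e^{pY}]$. By \eqref{eq:U}, under $\tilde\E$ the variable $U(x)$ has mean $O(1)$ and variance $a\log\frac t\eps+O(1)$. Hence $\tilde\E[\Xi]\le Ct^{-n}\nu(A)\le C$. By Jensen's inequality,
\[
\E[e^{pY}\Xi^p]=\E[e^{pY}]\,\tilde\E[\Xi^p]\le\E[e^{pY}]\,\tilde\E[\Xi]^p\le C(R/t)^{ap^2}.\qedhere
\]
\end{proof}

\subsection{Integrability of the singularities}
Let $(b_z)_{z\in\cP}$ be real numbers. Consider deterministic functions $w_\eps$ on $D$, and a continuous function $w$ on $D\setminus\cS$, such that
\begin{equation}\label{eq:w}
w_\eps\asymp\prod_{z\in\cP}\big(d(\cdot,z)+\eps\big)^{-b_z},\qquad w_\eps\to w\ \text{ locally uniformly on }D\setminus\cS.
\end{equation}
Set $Z_\eps=\int_Dw_\eps\,\dd\cM_\eps$ and $Z=\int_{D\setminus\cS}w\,\dd\cM$.

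\begin{prop}\label{prop:Z}
We have $Z_\eps\to Z$ in probability in $[0,\infty]$. If $b_z<\kappa$ for all $z\in\cP$, then $Z<\infty$ almost surely. Otherwise $Z=\infty$ almost surely.
\end{prop}

\begin{proof}
Choose cutoffs $\phi_\delta\in C_c(D\setminus\cS)$ with values in $[0,1]$, equal to $1$ where $d(\cdot,\cS)\ge\delta$, and increasing as $\delta\downarrow0$. By \eqref{eq:GMC} and \eqref{eq:w},
\begin{equation}\label{eq:cut}
\cM_\eps(\phi_\delta w_\eps)\xrightarrow[\eps\to0]{}\cM(\phi_\delta w)\ \text{ in probability},\qquad\cM(\phi_\delta w)\uparrow Z\ \text{ as }\delta\downarrow0.
\end{equation}

\textbf{First case: $b_z<\kappa$ for all $z$.} It suffices to find $q,\eta>0$ such that
\begin{equation}\label{eq:tail}
\E\Big[\Big(\int_{\{d(\cdot,\cS)<\delta\}}w_\eps\,\dd\cM_\eps\Big)^q\Big]\le C\delta^\eta\qquad\text{for }\eps\le\delta.
\end{equation}
Indeed, Fatou's lemma then gives the same bound for $Z-\cM(\phi_\delta w)$. So $Z<\infty$, and $Z_\eps\to Z$ by \eqref{eq:cut}. The insertions being distinct, $w_\eps\le C\sum_z(d(\cdot,z)+\eps)^{-b_z}$, and we may treat each $z\in\cP$ separately.

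For $t,R\in\{1,\frac12,\frac14,\dots\}$ let
\[
A_{R,t}=\big\{x\in D:\ \tfrac R2<d(x,z)+\eps\le R,\quad\tfrac t2<d(x,\cS)+\eps\le t\big\}.
\]
These sets partition $D$ and are empty unless $\eps\le t\le R$. The set $\cS$ consists of finitely many points and, if $n=2$, smooth curves. So $A_{R,t}$ splits into $O((R/t)^{n-1})$ cells of size $t$. Lemma~\ref{lem:cell} and the subadditivity of $x\mapsto x^p$ give
\[
\E\Big[\big(e^{-W_R(z)}\cM_\eps(A_{R,t})\big)^p\Big]\le CR^{p\kappa}(t/R)^\theta,\qquad\theta=p\kappa-ap^2-(n-1).
\]
We fix $p\in(0,1)$ with $\theta>0$. If $n=1$, take $p=\frac12$. If $n=2$, then $\theta=(p-\frac12)(2-ap)$ with $a<4$, so take $p$ slightly above $\frac12$.

Since $\E[W_R(z)^2]\le2a\log\frac1R+O(1)$, H\"older's inequality yields, for $0<q\le p/2$,
\begin{align*}
\E\big[(R^{-b_z}\cM_\eps(A_{R,t}))^q\big]&\le C R^{-qb_z}\,\E\big[e^{2qW_R(z)}\big]^{1/2}\big(R^{p\kappa}(t/R)^\theta\big)^{q/p}\\
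&\le CR^{q(\kappa-b_z-2aq)}(t/R)^{q\theta/p}.
\end{align*}
For small $q$ both exponents are positive, so this is at most $Ct^{2\eta}$ for some $\eta>0$. Only scales $t<4\delta$ contribute to \eqref{eq:tail}, each with $1+\log_2\frac1t$ values of $R$. Summing by subadditivity proves~\eqref{eq:tail}.

\textbf{Second case: $b_z\ge\kappa$ for some $z$.} By \eqref{eq:cut} it suffices to show that $Z=\infty$ almost surely. For small $t$ pick $y\in D$ with $d(y,z)=d(y,\cS)=2t$. For $\eps\le t$, the set $A=D\cap B(y,t/2)$ is a cell of size $t$ with $\nu(A)\asymp t^n$. We claim that
\begin{equation}\label{eq:lower}
\P\big(\cM_\eps(A)\ge ct^\kappa\big)\ge c.
\end{equation}

Let $\E_x$ be the expectation weighted by $e^{U(x)}/\E[e^{U(x)}]$. By \eqref{eq:U}, every random variable $\zeta\ge0$ satisfies
\[
\E[\Xi\,\zeta]\asymp t^{-n}\int_A\E_x[\zeta]\,\nu(\dd x).
\]
Under $\E_x$ the Gaussian variable $W_t(y)$ has mean at least $-C_0$, for a constant $C_0$. Hence $\E[\Xi\,\ind_{W_t(y)\ge-C_0}]\ge2c_0$ for a constant $c_0>0$.

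Under $\E_x$ the density $e^{U(x')}$ is multiplied by at most
\[
C\Big(\frac t{d(x,x')+\eps}\Big)^a\le C\sum_{k\ge0,\ 2^{-k}t\ge\eps}2^{ka}\ind_{A_k}(x'),
\]
where $A_0=A$ and $A_k=A\cap B(x,2^{-k-1}t)$ for $k\ge1$. Each $A_k$ is a cell of size $2^{-k}t$ containing $x$. Applying Lemma~\ref{lem:cell} to it, with $W_t(y)$ in the role of $W_R(z)$, we get for $q\in(0,1]$
\[
\E_x[\Xi^q]\le C\sum_{k\ge0}2^{-kq(\kappa-a-aq)}.
\]
As $\kappa-a=n-\frac a2>0$, the series converges for small $q$, and then $\E[\Xi^{1+q}]\le C$. The event $\mathcal E=\{\Xi\ge c_0,\ W_t(y)\ge-C_0\}$ thus satisfies $c_0\le\E[\Xi\ind_{\mathcal E}]\le C\,\P(\mathcal E)^{q/(1+q)}$. Since $\cM_\eps(A)=t^\kappa e^{W_t(y)}\Xi$, this proves~\eqref{eq:lower}.

Now let $\eps\to0$, using \eqref{eq:GMC} with a test function $\ind_A\le\phi\le\ind_{B(z,3t)}$. Since $w\ge ct^{-\kappa}$ on $B(z,3t)$, we obtain
\[
\P\Big(\int_{B(z,3t)}w\,\dd\cM\ge c\Big)\ge c\qquad\text{for all small }t.
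\]
On $\{Z<\infty\}$ this integral tends to $0$ with $t$, so $\P(Z=\infty)>0$. Removing finitely many terms from $\X=\sum_k\xi_k\psi_k$ multiplies $\cM$ by a function bounded away from $0$ and $\infty$. Hence $\{Z=\infty\}$ is a tail event of $(\xi_k)$, and it has probability one by Kolmogorov's zero-one law.
\end{proof}

\subsection{Negative moments}

\begin{lemma}\label{lem:neg}
For every $m>0$, $\limsup_{\eps\to0}\E[Z_\eps^{-m}]<\infty$.
\end{lemma}

\begin{proof}
Fix $\phi$ as in \eqref{eq:GMC}, so that $Z_\eps\ge c\,\cM_\eps(\phi)$. By H\"older's inequality, $\log\cM_\eps(\phi)$ is a convex function of $W_\eps\in C(\operatorname{supp}\phi)$. Ehrhard's inequality shows that
\[
\Psi_\eps(h)=\cN^{-1}\big(\P(\log\cM_\eps(\phi)\le h)\big)
\]
is concave. Since $\log\cM(\phi)$ is finite with positive probability, there are real numbers $h_1<h_2$ and $y_1<y_2$ such that
\[
\P(\log\cM(\phi)\le h_1)<\cN(y_1)<\cN(y_2)<\P(\log\cM(\phi)<h_2).
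\]
By \eqref{eq:GMC}, $\Psi_\eps(h_1)\le y_1$ and $\Psi_\eps(h_2)\ge y_2$ for small $\eps$. Concavity then forces
\[
\Psi_\eps(h)\le y_1-\frac{y_2-y_1}{h_2-h_1}\,(h_1-h)\qquad\text{for }h\le h_1.
\]
So $\log\cM_\eps(\phi)$ has a Gaussian lower tail, uniformly in small $\eps$. This bounds all negative moments of $\cM_\eps(\phi)$.
\end{proof}

\appendix
\section{Proof of the main statement}

It remains to express the correlation functions through the variables $Z_\eps$ and to integrate over the zero-mode.

\subsection{The Girsanov transform}
Put
\[
T_\eps=\int_\Sigma\ps{\X_\eps,\dd\bmm},\qquad K_\eps=\eps^\omega\,\E[e^{T_\eps}],\qquad\bH_\eps(x)=\E[T_\eps\X_\eps(x)].
\]
For each term $(u,D)$, let $\mu_{u,D}>0$ be its cosmological constant, and let $Z^{u,D}_\eps$ be the variable $Z_\eps$ with weight $w_\eps=e^{\ps{u,\bH_\eps}}$. Girsanov's theorem turns \eqref{eq:def} into
\begin{equation}\label{eq:girs}
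\cC_\eps(F)=K_\eps\int_{\fa_N}e^{\ps{\bs,\bc}}\,\E\Big[F(\X_\eps+\bH_\eps+\bc)\exp\Big(-\sum_{(u,D)}\mu_{u,D}\,e^{\ps{u,\bc}}Z_\eps^{u,D}\Big)\Big]\dd\bc.
\end{equation}

\begin{lemma}\label{lem:girs}
As $\eps\to0$, $K_\eps$ converges to some $K\in(0,\infty)$, and $\X_\eps+\bH_\eps$ converges in probability in $H^{-1}$ to $\X+\bH$, with $\bH$ deterministic. For each term, \eqref{eq:w} holds with $b_{z_k}=\ps{u,\alpha_k}$ and $b_{s_l}=\ps{u,\beta_l}$.
\end{lemma}

\begin{proof}
The covariance kernel of $\X$, averaged in one or both variables, is bounded by $C\log\frac1d$ and converges uniformly away from the diagonal. The integrals of $\log\frac1{d(x,\cdot)}$ over $B(x,\delta)$ against $v_g$ and $\lambda_g$ tend to $0$ with $\delta$, uniformly in $x$. So the curvature part of $\bmm$ contributes a uniformly convergent term to $\bH_\eps$, and convergent terms to $\E[T_\eps^2]$. The contribution of the insertions to $\bH_\eps$ is read from \eqref{eq:cov}, using $\bar s_l=s_l$ and $J\beta_l=\beta_l$. This gives \eqref{eq:w}, and by dominated convergence $\bH_\eps$ has a limit $\bH$ in $L^2$.

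In $\E[T_\eps^2]$ the covariances between distinct insertions converge. At an insertion $z$, the measure $\vartheta_{z,\eps}$ dilated by $1/\eps$ converges to the uniform measure on a circle or a half-circle. Its bound on the mass of balls makes the logarithm uniformly integrable. By \eqref{eq:green}, the variances of the insertions therefore add up to $2\omega\log\frac1\eps$ plus a convergent quantity. Hence $K_\eps\to K\in(0,\infty)$.

Finally, the covariance kernel of $\X_\eps-\X$ tends to $0$ in $L^2(\Sigma^2)$ by dominated convergence. Pairing it with the square-integrable kernel of $(1-\Delta_g)^{-1}$ gives $\E\|\X_\eps-\X\|_{H^{-1}}^2\to0$.
\end{proof}

For a bulk term $\kappa=\ps{Q,\gamma e_i}$, and for a boundary term $\kappa=1+\frac{\gamma^2}4|f_j|^2$. So the inequalities $b_z<\kappa$, taken over all terms, are exactly \eqref{S2} and \eqref{S3}.

\subsection{The integral over the zero-mode (Theorem~\ref{thm:main})}
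We use the coordinates $c_j=\ps{f_j,\bc}$ on $\fa_N$. Then $\ps{e_i,\bc}=c_j$ for $i\in\cO_j$, and $\ps{\bs,\bc}=\sum_j\sigma_jc_j$.

(1) Take $F=1$. On the orthant where all $c_j\le0$, the expectation in \eqref{eq:girs} is at least $\E[\exp(-\sum\mu_{u,D}Z_\eps^{u,D})]>0$. If some $\sigma_j\le0$, the integral over this orthant is infinite.

(2) For fixed $\bc$, the random variable inside the expectation in \eqref{eq:girs} is bounded by $\|F\|_\infty$. It converges in probability by Lemma~\ref{lem:girs} and Proposition~\ref{prop:Z}, so its expectation converges.

To dominate it, fix an integer $m>\max_j\sigma_j/\gamma$. For each $j$ with $c_j>0$ keep one bulk term $(\gamma e_i,\Sigma)$ with $i\in\cO_j$, and drop all the other terms. By the bound $e^{-x}\le m!\,x^{-m}$, H\"older's inequality and Lemma~\ref{lem:neg}, for small $\eps$ the integrand in \eqref{eq:girs} is bounded in absolute value by
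\[
C\|F\|_\infty\prod_{j=1}^{d_N}e^{\sigma_jc_j-m\gamma\max(c_j,0)}.
\]
This is integrable under \eqref{S1}. Hence $\cC_\eps(F)$ converges to the finite limit
\begin{equation}\label{eq:limit}
\cC(F)=K\int_{\fa_N}e^{\ps{\bs,\bc}}\,\E\Big[F(\X+\bH+\bc)\exp\Big(-\sum_{(u,D)}\mu_{u,D}\,e^{\ps{u,\bc}}Z^{u,D}\Big)\Big]\dd\bc,
\end{equation}
with the convention $e^{-\infty}=0$.

(3) If \eqref{S2} or \eqref{S3} fails, one of the $Z^{u,D}$ is almost surely infinite by Proposition~\ref{prop:Z}, and $\cC(F)=0$. Otherwise they are all finite, and the exponential in \eqref{eq:limit} is almost surely positive. The $\psi_k$ and the constants in $\fa_N$ span a dense subspace of $H^{-1}$. So under $\P\otimes\dd\bc$ the field $\X+\bH+\bc$ charges every non-empty open set, and in particular $\{F>0\}$. Thus $\cC(F)>0$.\qed

\begin{rem}
In the introduction of~\cite{CH} only the Vertex Operators are regularized, while the potential is built from $\cM$. The same proof covers this convention. By \eqref{eq:tail} with $w_\eps=1$, the measure $\cM$ is finite and is the limit of $\cM_\eps$ on all of $D$. The Girsanov transform now produces $\int w_\eps\,\dd\cM$ in place of $Z_\eps$, with weights that still satisfy \eqref{eq:w}, so that $w_\eps\le C(1+w)$. This integral tends to $Z$ by dominated convergence if $Z<\infty$, and by Fatou's lemma otherwise. It is at least $c\,\cM(\phi)$, whose negative moments are finite by the proof of Lemma~\ref{lem:neg} and Fatou's lemma. The limit is again~\eqref{eq:limit}.
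\end{rem}

\begin{rem}
Suppose that the $\mu_j$ are complex with non-negative real part, and that \eqref{S1}--\eqref{S3} hold, with \eqref{S3} imposed wherever $\mu_j\ne0$. The proof of (2) then applies unchanged and gives \eqref{eq:limit}. Positivity is only asserted for $\mu_j\ge0$.
\end{rem}

\end{document}
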